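\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{main}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Pic}{Pic}

\title{Surfaces with $p_g=q=2$ and non-birational bicanonical map:\\
a corrected classification with a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Ciliberto and Mendes Lopes states that a minimal surface of general
type with $p_g=q=2$, non-birational bicanonical map and no genus $2$ pencil is a
double cover of a principally polarized abelian surface, with $K^2=4$. We show
that this is false as stated: the Chen--Hacon surfaces, with $K^2=5$, are
counterexamples. We then give a short proof of the correct classification, which
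has three families, with $K^2=4,5,6$.
\end{abstract}

\section{Introduction}

We work over $\mathbb C$. A minimal surface of general type is
\emph{non-standard} if its bicanonical map $\phi$ is not birational and it has no
pencil of curves of geometric genus $2$.

\paragraph{Previous results.}
Catanese, Ciliberto and Mendes Lopes \cite{CCM} classified the irregular
non-standard surfaces with $p_g=3$. For $p_g=q=2$, Theorem 1.1 of Ciliberto and
Mendes Lopes \cite{CM} asserts that the non-standard surfaces are exactly those
of type (I) below. This statement is quoted in \cite{BLNP,Zh}, and I know of no
other proof and no correction of it. The Fourier--Mukai approach of \cite{BLNP}
gives a classification for primitive varieties with $q>\dim$. For $q=\dim$ and
simple Albanese variety, Zhang \cite{Zh} proves that $\chi=1$ and that $\phi$
separates the points of a general Albanese fibre, but obtains no classification.

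\paragraph{The result.}
The ``only if'' half of \cite[Theorem 1.1]{CM} is false, so it cannot be proved
as stated. The correct statement needs one more construction.

Let $D$ be a smooth curve of genus $3$ in an abelian surface $A'$. Then $|D|$ is
a pencil, and the translations preserving it form a group $G_D\cong(\ZZ/2)^2$.
For a non-constant map $\psi\colon B\to|D|$ from a smooth projective curve, put
\[
X_\psi=\{(p,t)\in A'\times B:\ p\in\psi(t)\}.
\]

\begin{main}
A minimal surface $S$ of general type with $p_g=q=2$ is non-standard if and only
if its canonical model is one of the following.
\begin{itemize}
\item[\rm(I)] A double cover of a principally polarized abelian surface
$(A,\Theta)$, with $\Theta$ irreducible, branched along a reduced symmetric
divisor in $|2\Theta|$ with at most double points. Here $K_S^2=4$.
\item[\rm(II)] $X_\psi/G_D$, where $G_D$ acts on $B=\PP^1$ and $\psi$ is
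equivariant of degree $3$. Here $K_S^2=5$.
\item[\rm(III)] $X_\psi/G_D$, where $G_D$ acts on an elliptic curve $B$ with
quotient $\PP^1$ and $\psi$ is equivariant of degree $2$. Here $K_S^2=6$.
\end{itemize}
All three cases occur, and in each of them $\phi$ has degree $2$.
\end{main}

In particular, the statement of \cite{CM} is true if $K_S^2\ne5,6$. It is also
true if the Albanese map contracts only $(-2)$-curves, because in (II) and (III)
that map contracts the image of $\{p\}\times B$, for $p$ a base point of $|D|$.

\paragraph{What is new.}
The surfaces themselves are known. Those in (II) are Chen--Hacon surfaces
\cite{CH,PP1}, presented as by Alessandro and Catanese \cite{AC}. Those in (III)
are of type Ib in the classification of Penegini and Polizzi \cite{PP2}. The new
results are that these surfaces are non-standard and that they complete the list.

The proof is also much lighter than the argument of \cite{CM}. That argument uses
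Reider's method, the Miyaoka and Sakai inequalities, results of \cite{CCM} on
curves of small self-intersection, the classification of surfaces of degree $8$
in $\PP^8$, the Castelnuovo--Humbert theorem, a case analysis of the quotient
surface, and the theory of good generating pairs. We need none of these, and we
use no result of \cite{CM}. There are two steps.
\begin{enumerate}
\item Two points of a paracanonical curve identified by $\phi$ give a section of
a line bundle of degree $2$ on that curve. This section leads to a contradiction.
It follows at once that $\deg\phi=2$ and that the bicanonical involution acts as
$-1$ on $\Pic^0S$ (Section~\ref{s:inv}).
\item The Lefschetz formula shows that the moving canonical curve has genus $3$,
$4$ or $5$. Its Prym variety is a surface, from which we read off $S$
(Section~\ref{s:can}).
\end{enumerate}
Three ideas are taken from \cite{CCM,CM}: pairing opposite paracanonical curves,
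reducing $\deg\phi=2$ to birationality on such a curve, and using the Prym
variety of a canonical curve. The curves $P_z$ of Section~\ref{s:inv} are used in
\cite{BLNP,Zh}.

\paragraph{Conventions.}
Throughout, $S$ is minimal of general type with $p_g=q=2$, $K=K_S$, and
$a\colon S\to A$ is the Albanese map. We write $\sim$ for linear and $\equiv$ for
numerical equivalence. \emph{General} means outside a countable union of proper
closed subsets. An \emph{elliptic curve} in an abelian surface is any translate
of a one-dimensional subtorus. Recall that an abelian surface has only countably
many algebraic subgroups.

\section{Preliminaries}\label{s:pre}

\begin{lem}\label{l:pencil}
If $a$ is not surjective, $S$ has a genus $2$ pencil. If $a$ is surjective, every
pencil on $S$ has base of genus at most $1$, and the general member of a genus
$2$ pencil is a smooth fibre which $a$ maps onto an elliptic curve.
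\end{lem}

\begin{proof}
For a pencil of genus $g\ge2$ over a curve of genus $b$ one has
$\chi(\OO_S)\ge(g-1)(b-1)$ and $q\le g+b$, with $q=g+b$ only if $S$ is birational
to the product of base and fibre \cite{Be}. If $a(S)$ is a curve, it has genus
$2$, and the first inequality gives $g=2$. If $a$ is surjective, then $b<q=2$. In
that case $g=2$ forces $b=1$, because $S$ is not ruled.
\end{proof}

\begin{lem}\label{l:lef}
Let $i$ be an involution of $S$ acting as $-1$ on $H^1(\OO_S)$ and trivially on
$H^0(K)$. Let $R$ be its curve of fixed points. Then the anti-invariant part of
$H^0(2K)$ has dimension $\frac12(K^2-4-KR)$.
\end{lem}

\begin{proof}
Let $k$ be the number of isolated fixed points. The holomorphic Lefschetz formula
\cite{AS}, applied to $\OO_S$ and to $2K$, gives
\[
1+2+2=\tfrac14(k-KR),\qquad
\operatorname{tr}\bigl(i\mid H^0(2K)\bigr)=\tfrac14(k+3KR).
\]
So the trace is $5+KR$, while $h^0(2K)=K^2+1$.
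\end{proof}

\paragraph{Prym varieties.}
Let $i$ be an involution of a smooth curve $C$ of genus $g\in\{3,4,5\}$, with
quotient of genus $g-2$. It has $10-2g$ fixed points. Let
$j\colon C\to A':=JC/(1+i)JC$ be the natural map. It is surjective on
$H_1(\,\cdot\,,\ZZ)$. We use two classical facts.
\begin{itemize}
\item[(P1)] If $g=4$ or $5$, then $A'$ has a principal polarization $\Theta$ with
$j_*C\equiv2\Theta$ \cite[\S\S12.2--12.3]{BL}.
\item[(P2)] If $g=3$, then $j$ is an embedding \cite[\S1]{Ba}.
\end{itemize}

\paragraph{The surfaces $X_\psi$.}
Let $D\subset A'$ be a smooth curve of genus $3$, so that $D^2=4$. The following
facts are in \cite{Ba}; see also \cite[\S1]{PP2} and \cite[\S2]{AC}.
\begin{itemize}
\item[(B1)] All members of $|D|$ are reduced, with at most nodes.
\item[(B2)] For a suitable origin, the base points of $|D|$ are the four points
of $G_D$, and all sections of $\OO(D)$ are even.
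\item[(B3)] There is a basis $x_1,x_2$ of $H^0(D)$ on which lifts of two
generators of $G_D$ act by $(x_1,x_2)\mapsto(x_1,-x_2)$ and
$(x_1,x_2)\mapsto(x_2,x_1)$.
\end{itemize}
Put $d=\deg\psi$, $b=g(B)$ and $H=\psi^*\OO(1)$. By (B1), $X_\psi$ is a base
change of a fibration with nodal fibres, so its singularities are of type $A_n$.
It is an ample divisor of class $D+H$ in $A'\times B$. Hence
$H^1(\OO_{X_\psi})=H^1(\OO_{A'})\oplus H^1(\OO_B)$, and adjunction gives
\begin{equation}\label{e:inv}
K_{X_\psi}=D+H+K_B,\qquad K_{X_\psi}^2=12d+16(b-1),\qquad
\chi(\OO_{X_\psi})=2(d+b-1).
\end{equation}
In cases (II) and (III), $\deg(H+K_B)$ is $1$ and $2$ respectively, so
$K_{X_\psi}$ is ample. The group $G_D$ acts freely and $B/G_D=\PP^1$. So
$X_\psi/G_D$ is a canonical model with $q=2$, $\chi=1$, and $K^2=5$ and $6$
respectively. Its Albanese map is surjective, with target isogenous to $A'$.

\begin{lem}\label{l:theta}
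If $\Theta$ is a symmetric irreducible theta divisor on an abelian surface, every
$\Delta\in|2\Theta|$ is symmetric and has multiplicity at most $2$ at every point.
\end{lem}

\begin{proof}
All sections of $2\Theta$ are even, so $\Delta$ is symmetric and has even
multiplicity at the $2$-torsion points. Suppose it has multiplicity at least $3$
at $p$. If $p\neq-p$, take a translate of $\Theta$ through $p$ and $-p$. If
$p=-p$, take a translate through $p$ tangent to a branch of $\Delta$. Since
$\Theta\Delta=4$, this translate is a component of $\Delta$. Then $\Delta$ is a
sum of two translates of the smooth curve $\Theta$, a contradiction.
\end{proof}

\section{A counterexample}\label{s:ex}

The following direct computation is independent of the later sections. Take
$(A',D)$ with $A'$ simple. Let $G_D$ act on the coordinates $y_1,y_2$ of $\PP^1$
by the formulas in (B3), and put
\[
X=\{f=0\}\subset A'\times\PP^1,\qquad f=x_1y_1^3+x_2y_2^3 .
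\]
Then $X/G_D$ is of type (II). Its minimal resolution $S$ has $p_g=q=2$ and
$K^2=5$. By Lemma~\ref{l:pencil}, $S$ has no genus $2$ pencil.

The sheaf $\OO(D)\boxtimes\OO(-1)$ has no cohomology, so
\[
H^0(2K_X)=\bigl(H^0(A',2D)\otimes H^0(\PP^1,\OO(2))\bigr)\cdot\Omega^2,
\qquad
\Omega=\operatorname{Res}\frac{dz_1\wedge dz_2\wedge(y_1dy_2-y_2dy_1)}{f},
\]
where $z_1,z_2$ are linear coordinates on $A'$. The factor $\Omega^2$ is
invariant under $G_D$ and under the involution $i(z,y)=(-z,y)$, which commutes
with $G_D$.

The odd part of $H^0(2D)$ has dimension $\frac12\cdot8-2=2$ \cite[\S4.6]{BL}. It
therefore consists of the Wronskians $x_1\partial x_2-x_2\partial x_1$, with
$\partial$ a constant vector field. Indeed, these are odd, and they are non-zero
for $\partial\ne0$ because $x_1,x_2$ are local coordinates at a base point.

Each Wronskian changes sign under both generators of $G_D$. No non-zero quadratic
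form in $y_1,y_2$ does so: only the multiples of $y_1y_2$ change sign under the
first generator, and they are fixed by the second. Hence every $G_D$-invariant
section of $2K_X$ is even. So $\phi$ factors through the involution of $S$
induced by $i$, and \emph{$S$ is non-standard with $K^2=5$}.

\paragraph{The error in \cite{CM}.}
The proof of Proposition 6.5 of \cite{CM} (arXiv numbering) asserts that a
canonical divisor of $S/i$ contains every curve contracted by the map to the
Kummer surface $A/\pm1$. This can fail for a curve contracted to a \emph{node},
since such a curve may dominate the exceptional curve on the K3 resolution. In
the example, the fixed curve $\{0\}\times\PP^1$ does so, with degree $3$.

\section{The bicanonical involution}\label{s:inv}

In this section and the next, $S$ is non-standard. By Lemma~\ref{l:pencil}, $a$
is surjective. Put $P=\Pic^0S$.

By generic vanishing \cite[Theorem 1]{GL}, $H^1(S,\alpha)=0$ for all $\alpha$ in
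a dense open set $U=-U\subset P\setminus\{0\}$. For $\alpha\in U$ we get
$H^1(K+\alpha)=0$, and $|K+\alpha|$ consists of a single curve. Write it as
$F+M_\alpha$, where $F$ is the largest divisor common to all these curves. The
finitely many points lying on every $M_\alpha$ are called \emph{base points}. We
have
\[
M_\alpha-M_\beta\sim\alpha-\beta,\qquad 2F+M_\alpha+M_{-\alpha}\in|2K| .
\]
Every pencil has base of genus at most $1$, so the first relation shows:
\begin{equation}\label{e:nopencil}
\text{the components of the general $M_\alpha$ do not all belong to one pencil.}
\end{equation}
By the second relation, $\phi$ is therefore generically finite.

Choose a dense open set $S^\circ\subset S$, disjoint from $F$ and from the base
points, on which $\phi$ is a finite \'etale cover of its image, of degree
$\deg\phi$. Call two distinct points of $S^\circ$ \emph{conjugate} if they have
the same image. A bicanonical curve through a point contains all its conjugates.

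Let $\Gamma$ be a general member of a family of integral curves covering $S$,
with normalization $\tilde\Gamma$. Then $g(\tilde\Gamma)\ge2$ and $a(\Gamma)$ is
a curve. So the kernel of $P\to\Pic^0\tilde\Gamma$ is a proper algebraic
subgroup. It is infinite exactly when $a(\Gamma)$ is an elliptic curve.

\begin{prop}\label{p:key}
For general $\alpha$, the curve $M_\alpha$ is reduced and contains only finitely
many pairs of conjugate points.
\end{prop}

\begin{proof}
Every component of a general $M_\alpha$ moves. Moving the components
independently gives again curves $M_\beta$, and these depend on only two
parameters. So there are two possibilities:
\begin{itemize}
\item[(a)] $M_\alpha$ is integral;
\item[(b)] $M_\alpha=\Gamma+\Gamma'$, where $(\Gamma,\Gamma')$ is general in
$T\times T'$, and $T,T'$ are irreducible one-dimensional families of integral
curves, possibly equal.
\end{itemize}
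In particular $M=M_\alpha$ is reduced.

Suppose the second assertion fails. Then, for general $\alpha$, a general point
$x$ of some component of $M$ has a conjugate $y\in M$. Both points avoid any
prescribed finite subset of $M$; in particular they are smooth points. Consider
\[
0\to\OO_S(K-\alpha)\to\OO_S(2K-F)\to\omega_M(-\alpha)\to0 .
\]
As $H^1(K-\alpha)=0$, all sections of $\omega_M(-\alpha)$ come from bicanonical
forms. So they do not separate $x$ and $y$, and
$H^1(\omega_M(-\alpha-x-y))\ne0$. By duality there is a section
\[
0\ne u\in H^0\bigl(M,\OO_M(\alpha+x+y)\bigr).
\]

\medskip\noindent\textbf{Case (a).}
Shrink $U$ so that all $M_\alpha$ are integral. Any two of them then meet in a
finite set. If $z\in S$ is not a base point, let $P_z\subset P$ be the closure of
$\{\alpha\in U:z\in M_\alpha\}$. It is a curve or is empty.

A given curve in $P$ lies in $P_z$ for only finitely many $z$. The elliptic
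curves in $P$ form countably many one-dimensional families. Hence
\begin{equation}\label{e:noell}
\text{for general $z$, the curve $P_z$ contains no elliptic curve.}
\end{equation}
For such $z$, the sum of any two components of $P_z$, equal or not, is all of
$P$. So the pairs $(\alpha,\beta)$ with $\alpha,\beta,\alpha+\beta\in P_z$ form a
set of dimension at most $1$. For the remaining non-base points $z$ this set has
dimension at most $2$. Therefore, for $(\alpha,\beta)\in U\times U$ outside a set
$W$ of dimension at most $3$,
\begin{equation}\label{e:triple}
\alpha+\beta\in U\quad\text{and}\quad
M_\alpha\cap M_\beta\cap M_{\alpha+\beta}\ \text{consists of base points.}
\end{equation}

Take a general $x\in S$ and a component $N$ of $P_x$. For general $\alpha\in N$,
the pair $(x,\alpha)$ is general in the irreducible threefold
$\{(x,\alpha):x\in M_\alpha\}$, so $M_\alpha$ contains a conjugate $y$ of $x$. As
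$x$ has finitely many conjugates, one $y$ works for all $\alpha\in N\cap U$. A
general pair $(\alpha,\beta)\in N\times N$ is not in $W$. Otherwise the triples
$(x,\alpha,\beta)$ would form a four-dimensional family mapping to $W$ with
finite fibres.

Let $m_\beta$ be an equation of $M_\beta$. It vanishes at $x$ and $y$, so
$u\,m_\beta$ is a non-zero regular section of $\OO(M_{\alpha+\beta})$ on
$M_\alpha$. This section extends to $S$, because $H^1(S,\beta)=0$. It is thus a
multiple of $m_{\alpha+\beta}$. Hence every point of $M_\alpha\cap M_\beta$ other
than $x,y$ lies on $M_{\alpha+\beta}$, and by \eqref{e:triple} it is a base
point.

Fix $\alpha$ and let $\beta$ vary in $N$. The curves $M_\beta$ then cut only
finitely many divisors on $\tilde M_\alpha$. So $N$ lies in a coset of the kernel
of $P\to\Pic^0\tilde M_\alpha$, and is an elliptic curve. This contradicts
\eqref{e:noell}.

\medskip\noindent\textbf{Case (b).}
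Say $x\in\Gamma$. We show in four steps that $T$ is a genus $2$ pencil, which is
a contradiction.

\emph{Step 1: $\Gamma\cap\Gamma'$ has at least two points in $S^\circ$.}
By \eqref{e:nopencil}, a general point of $S$ lies on a member of $T$ and on a
different member of $T'$. So the sets $\Gamma\cap\Gamma'\cap S^\circ$, for
general $(\Gamma,\Gamma')$, are non-empty and sweep out a dense subset of $S$. If
they were single points, they would define a dominant rational map
$P\dashrightarrow S$. This is impossible, as $S$ is of general type. Note that
these points move on $\Gamma$ when $\Gamma'$ varies, since $S^\circ$ contains no
base point.

\emph{Step 2: $\tilde\Gamma$ is hyperelliptic.}
Being general, $\alpha$ is non-trivial on $\tilde\Gamma$ and on $\tilde\Gamma'$.
By Riemann--Roch, $h^0(\alpha+p)=0$ on either curve for all but finitely many
points $p$. So $u$ vanishes on any component that does not contain both $x$ and
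$y$. Hence $y\in\Gamma$ and $u|_{\Gamma'}=0$. On $\tilde\Gamma$, then, $u$ is a
non-zero section of a line bundle of degree $2$, and it vanishes on the divisor
cut by $\Gamma'$. By Step 1,
\[
\Gamma\Gamma'=2,\qquad \Gamma'|_{\tilde\Gamma}=z+z'\sim\alpha+x+y,
\qquad z,z'\in S^\circ .
\]
As $x$ varies, $x+y$ therefore moves in a $g^1_2$. Call its class $\eta$ and its
involution $\iota$. Thus $z+z'\sim\eta+\alpha$, and $\iota$ sends a general point
to a conjugate point.

\emph{Step 3: $T$ is a pencil.}
Since $z+z'\not\sim\eta$, the points $\iota z,\iota z'$ do not lie on $\Gamma'$.
Take the closure of the set of conjugates of points of $\Gamma'$, and let
$\Gamma^*$ be the union of its components other than $\Gamma'$. This curve
contains $\iota z$ and $\iota z'$, and depends only on $\Gamma'$. It lies in
$M_\alpha\cup M_{-\alpha}$ and does not contain the general curve $\Gamma$, so it
lies in $M_{-\alpha}$. As $M_{-\alpha}$ varies with $\Gamma$, the curve
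$\Gamma^*$ is just one of its two components.

We claim that $\Gamma^*\in T'$. This is clear if $T=T'$. If $T\ne T'$, the map
$(\Gamma,\Gamma')\mapsto\alpha$ is birational. Then $T$ and $T'$ have genus $1$
and $P$ is the product of their smooth models. So the $T$-component of
$M_{-\alpha}$ varies with $\Gamma$, and is not $\Gamma^*$.

Hence $\Gamma\Gamma^*=2$, and $\Gamma^*$ cuts $\iota z+\iota z'\sim\eta-\alpha$
on $\tilde\Gamma$. So the class $2\alpha+\Gamma^*-\Gamma'\in P$ is trivial on
$\tilde\Gamma$. For fixed $\Gamma'$ this class varies with $\Gamma$, so it has
infinite order for general $\Gamma$. Thus $a(\Gamma)$ is an elliptic curve. By
countability, these elliptic curves are translates of a single subtorus $A_0$.
So $\Gamma$ is a general fibre of the Stein factorization of $S\to A/A_0$. In
particular $\Gamma$ is smooth, and the image $E$ of $P\to\Pic^0\Gamma$ is
one-dimensional.

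\emph{Step 4: $g(\Gamma)=2$.}
Fix $\Gamma$ and vary $\Gamma'$. The divisors $z+z'$ move, and they do not belong
to the unique $g^1_2$. So their classes are dense in $\eta+E$, and every class in
$\eta+E$ is effective. If $\delta_1,\delta_2$ are two general such divisors, then
$3\eta-\delta_1-\delta_2\in\eta+E$ is effective. Thus some member of $|3\eta|$
meets four different members of $|\eta|$. If $g(\Gamma)\ge3$, however, then
$h^0(3\eta)=4$, and every member of $|3\eta|$ is a sum of three members of
$|\eta|$. So $g(\Gamma)=2$.
\end{proof}

\begin{cor}\label{c:inv}
The map $\phi$ has degree $2$, and its involution $i$ acts as $-1$ on $P$.
\end{cor}

\begin{proof}
Let $\alpha$ be general, and let $x$ be a general point of any component of
$M_\alpha$. Its conjugates lie on $M_\alpha\cup M_{-\alpha}$. By
Proposition~\ref{p:key} they all lie on $M_{-\alpha}$. By the same proposition
for $-\alpha$, there is only one of them. So $\deg\phi=2$. The associated
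involution $i$ is biregular because $S$ is minimal, and $i^*M_\alpha=M_{-\alpha}$.
Since $M_\alpha-M_\beta\sim\alpha-\beta$, we get $i^*=-1$ on $P$.
\end{proof}

\section{The canonical pencil: proof of ``only if''}\label{s:can}

Put $d=\deg a$. As $S$ is of general type, $d\ge2$. We first record how to
recognize case (I).

\begin{lem}\label{l:rec}
If $d=2$, $K^2=4$, and $K$ is numerically the pull-back of an ample
$\mathbb Q$-divisor on $A$, then $S$ is of type {\rm(I)}.
\end{lem}

\begin{proof}
The map $a$ contracts exactly the curves of canonical degree $0$. So the
canonical model is a finite double cover of $A$. It is branched along a reduced
divisor in some $|2L|$, and $K=a^*L$. Then $L$ is ample with $L^2=2$, so after a
translation $L=\OO(\Theta)$ with $\Theta$ a symmetric theta divisor. If
$\Theta=E_1+E_2$ were reducible, the preimages of the translates of $E_1$ would
form a genus $2$ pencil. So $\Theta$ is irreducible, and Lemma~\ref{l:theta}
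applies.
\end{proof}

By Corollary~\ref{c:inv} we can choose the origin of $A$ so that $a\circ i=-a$.
The non-zero form $\rho=a^*(dz_1\wedge dz_2)$ is then invariant. The involution
$i$ acts on $H^0(2K)$ by a scalar, which is $1$ because $\rho^2$ is invariant.
Since $\rho\,H^0(K)\subset H^0(2K)$, it also acts trivially on $H^0(K)$. With $R$
the fixed curve of $i$, Lemma~\ref{l:lef} gives
\[
K^2=4+KR\ge4 .
\]
Write $|K|=|C|+Z$, with $Z$ the fixed part and $C$ general. An invariant $2$-form
vanishes along $R$, so $Z\ge R$. As $K$ and $C$ are nef,
\begin{equation}\label{e:four}
KC+K(Z-R)=4,\qquad C^2\le KC\le4 .
\end{equation}

The curve $C$ is irreducible. Otherwise, since $h^0(C)=2$, it would be a sum of
at least two fibres of an irrational pencil. These have genus at least $3$, so we
would have $KC\ge8$. Let $g$ be the genus of the normalization $\tilde C$. Then
$g\le5$ by \eqref{e:four}, and $g\ge3$ because $S$ has no genus $2$ pencil. The
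involution $i$ acts on $\tilde C$.

\begin{lem}\label{l:prym}
The anti-invariant part of $H^0(K_{\tilde C})$ is the isomorphic image of
$H^0(\Omega^1_S)$. In particular $\tilde C/i$ has genus $g-2$.
\end{lem}

\begin{proof}
A $2$-form with a simple pole along $C$ is the quotient of a bicanonical form by
a canonical form, so it is invariant. The residue sequence
$H^0(K+C)\to H^0(\omega_C)\to H^1(K)$ shows that the anti-invariant part of
$H^0(\omega_C)\supset H^0(K_{\tilde C})$ has dimension at most $2$. On the other
hand, $a(C)$ is not an elliptic curve, because $C$ moves linearly and so is not a
fibre of an irrational pencil. Hence the anti-invariant space $H^0(\Omega^1_S)$
injects into $H^0(K_{\tilde C})$.
\end{proof}

So, after translating $j$, the map $\tilde C\to A$ factors as
\[
\tilde C\xrightarrow{\ j\ }A'=J\tilde C/(1+i)J\tilde C\xrightarrow{\ \mu\ }A,
\]
with $\mu$ an isogeny. This isogeny is the cover of $A$ defined by the image of
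$H_1(\tilde C,\ZZ)$, so it does not depend on the general curve $C$. Put
$G=\ker\mu$ and $S'=S\times_AA'$. Then $S'\to S$ is an \'etale $G$-cover. It is
connected because $H_1(S,\ZZ)\to H_1(A,\ZZ)$ is onto. The preimage of $C$ in $S'$
has $|G|$ components. Each is birational to $C$ and is mapped to $A'$ by a
translate of $j$.

\subsection*{The case $g\ge4$}

We have $KC+C^2\ge6$, and the Hodge index theorem gives
$4C^2\le K^2C^2\le(KC)^2$. With \eqref{e:four}, this forces $KC=4$ and $C^2\ge2$.

\emph{The curve $C$ is smooth.} Otherwise, by Bertini, it is singular at a base
point of $|C|$, so $C^2=4$ and $g=4$. The index theorem then gives $K\equiv C$,
so $Z=R=0$. Thus $\phi$ is the composition of $S\to S/i$ with the bicanonical map
of the nodal surface $S/i$. The latter map is not birational, because the curves
$\tilde C/i$ form a genus $2$ pencil. This contradicts $\deg\phi=2$.

So the $|G|$ curves over $C$ are disjoint, and they have positive
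self-intersection. By the index theorem $G=0$. By (P1), $A=A'$ has a principal
polarization $\Theta$ with $a_*C\equiv2\Theta$.

The map $a$ contracts $Z$. Indeed $a(R)\subset A[2]$, and $Z-R$ consists of
$(-2)$-curves by \eqref{e:four}. Hence $K\cdot a^*\Theta=2\Theta^2=4$, and
\[
16\le2d\,K^2=(a^*\Theta)^2K^2\le(K\cdot a^*\Theta)^2=16 .
\]
So $d=2$, $K^2=4$ and $K\equiv a^*\Theta$. By Lemma~\ref{l:rec}, $S$ is of type
(I).

\subsection*{The case $g=3$}

The components of the preimages of the curves $C$ form a pencil on $S'$. The
group $G$ acts on its base $B$, with quotient $|C|=\PP^1$. By (P2), the member
over a general $t\in B$ maps birationally onto a smooth genus $3$ curve
$D_t\subset A'$.

The four fixed points of $i$ on $\tilde C$ give four distinct points of $D_t$ in
the finite set $\mu^{-1}(A[2])$. So the $D_t$ all pass through the same four
points. Since $D_t^2=4$, they all cut the same divisor on a fixed general member
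$D$. The map $\Pic^0A'\to\Pic^0D$ has finite kernel, so all $D_t$ belong to $|D|$.

It follows that $G\subset G_D$, that $t\mapsto D_t$ is a non-constant
$G$-equivariant map $\psi\colon B\to|D|$, and that $S'$ is $G$-equivariantly
birational to $X_\psi$ over $A'$. In particular $\deg\psi=d\ge2$. By
\eqref{e:inv},
\[
4\ge|G|=\chi(\OO_{S'})=2(d+b-1).
\]
So $(|G|,b,d)$ is $(4,0,3)$, $(4,1,2)$ or $(2,0,2)$. The first two solutions are
(II) and (III). In the third, \eqref{e:inv} shows that $K_{X_\psi}$ is the
pull-back of $D$, so it is nef and $K^2=8/2=4$. Then $S$ is of type (I) by
Lemma~\ref{l:rec}. \qed

\section{Proof of ``if'', and existence}

\paragraph{Type (I).}
Take $\Theta$ symmetric. Every square root of $\OO(2\Theta)$ is a translate of
$\OO(\Theta)$ by a $2$-torsion point. So we may assume that the cover is $w^2=f$
in the total space of $\OO(\Theta)$. Its singularities are of type $A_n$, and $K$
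is the pull-back of $\Theta$. Hence $K^2=4$, $p_g=q=2$, and
\[
H^0(2K)=H^0(A,2\Theta)\oplus\mathbb C\,\theta w,
\]
where $\theta$ is an equation of $\Theta$. All sections of $2\Theta$ are even, so
$-1$ lifts to the cover, and one of its two lifts fixes $\theta w$. The map
$\phi$ factors through this lift.

Suppose $\Phi$ is a general member of a genus $2$ pencil. By
Lemma~\ref{l:pencil}, $K\Phi=2$ and $\Phi$ maps onto an elliptic curve
$E\subset A$, necessarily with degree at least $2$. The genus $2$ curve $\Theta$
maps onto $A/E$ with degree $\Theta E\ge2$. So $K\Phi\ge4$, a contradiction.

\paragraph{Types (II) and (III).}
The invariants were computed in Section~\ref{s:pre}. By (B2), the involution
$(p,t)\mapsto(-p,t)$ preserves $X_\psi$ and commutes with $G_D$. It induces an
involution $i$ of $S$ acting as $-1$ on $H^1(\OO_S)=H^1(\OO_{A'})$. Consider the
residue sequence
\[
H^0(D)\otimes H^0(H+K_B)\to H^0(K_{X_\psi})\to H^1(K_{A'\times B}).
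\]
The involution acts trivially on the first term. It also acts trivially on the
$G_D$-invariant part of the last term, which is $H^1(K_B)$ because $B/G_D=\PP^1$.
So $i$ acts trivially on $H^0(K)$.

The fixed curve $R$ contains the image of $\{0\}\times B$, whose canonical degree
is $\deg(H+K_B)=K^2-4$. By Lemma~\ref{l:lef}, $H^0(2K)$ has no anti-invariant
part. So $\phi$ factors through $i$. This also gives a second proof of the
non-birationality in Section~\ref{s:ex}.

Suppose $\Phi$ is a general member of a genus $2$ pencil. Its preimage
$\Phi'\subset X_\psi$ has canonical degree $8$. By Lemma~\ref{l:pencil}, $\Phi'$
maps with degree at least $2$ onto a $G_D$-invariant union $E'$ of elliptic
curves in $A'$. A translate of $E'$ contains all four base points of $|D|$, so
$DE'\ge4$ and $D\Phi'\ge8$. Moreover $\Phi'$ dominates $B$, since the general
fibre of $X_\psi\to B$ is a genus $3$ curve embedded in $A'$. Hence
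$(H+K_B)\Phi'>0$, and $K_{X_\psi}\Phi'>8$, a contradiction.

\paragraph{Existence.}
For (I), take a smooth member of $|2\Theta|$. For (II), see Section~\ref{s:ex}.
For (III), take an elliptic curve $B$ and the quotient map
$\psi\colon B\to B/\pm1$. The group $B[2]$ acts faithfully on $B/\pm1\cong\PP^1$,
and all Klein four-groups in $\mathrm{PGL}_2(\mathbb C)$ are conjugate. So we can
identify $(B/\pm1,\,B[2])$ with $(|D|,\,G_D)$. Choose a non-trivial character
$\varepsilon\colon G_D\to\{\pm1\}$, and let $\gamma\in G_D$ act on $B$ by
$t\mapsto\varepsilon(\gamma)t+\gamma$. Then $\psi$ is equivariant and
$B/G_D=\PP^1$. This completes the proof of the Theorem. \qed

\begin{thebibliography}{BLNP}

\bibitem[AC]{AC} M. Alessandro, F. Catanese, \emph{On the components of the Main
Stream of the moduli space of surfaces of general type with $p_g=q=2$},
arXiv:2212.14872.

\bibitem[AS]{AS} M. F. Atiyah, I. M. Singer, \emph{The index of elliptic
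operators III}, Ann. of Math. 87 (1968), 546--604.

\bibitem[Ba]{Ba} W. Barth, \emph{Abelian surfaces with $(1,2)$-polarization},
Algebraic Geometry, Sendai 1985, Adv. Stud. Pure Math. 10 (1987), 41--84.

\bibitem[Be]{Be} A. Beauville, \emph{L'in\'egalit\'e $p_g\ge2q-4$ pour les
surfaces de type g\'en\'eral}, Bull. Soc. Math. France 110 (1982), 343--346.

\bibitem[BL]{BL} C. Birkenhake, H. Lange, \emph{Complex Abelian Varieties},
2nd ed., Springer, 2004.

\bibitem[BLNP]{BLNP} M. A. Barja, M. Lahoz, J. C. Naranjo, G. Pareschi,
\emph{On the bicanonical map of irregular varieties}, arXiv:0907.4363.

\bibitem[CCM]{CCM} F. Catanese, C. Ciliberto, M. Mendes Lopes, \emph{On the
classification of irregular surfaces of general type with non birational
bicanonical map}, Trans. Amer. Math. Soc. 350 (1998), 275--308.

\bibitem[CH]{CH} J. A. Chen, C. D. Hacon, \emph{A surface of general type with
$p_g=q=2$ and $K_X^2=5$}, Pacific J. Math. 223 (2006), 219--228.

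\bibitem[CM]{CM} C. Ciliberto, M. Mendes Lopes, \emph{On surfaces with $p_g=q=2$
and non-birational bicanonical map}, arXiv:math/0012211; Adv. Geom. 2 (2002).

\bibitem[GL]{GL} M. Green, R. Lazarsfeld, \emph{Deformation theory, generic
vanishing theorems, and some conjectures of Enriques, Catanese and Beauville},
Invent. Math. 90 (1987), 389--407.

\bibitem[PP1]{PP1} M. Penegini, F. Polizzi, \emph{On surfaces with $p_g=q=2$,
$K^2=5$ and Albanese map of degree $3$}, arXiv:1011.4388.

\bibitem[PP2]{PP2} M. Penegini, F. Polizzi, \emph{Surfaces with $p_g=q=2$,
$K^2=6$ and Albanese map of degree $2$}, arXiv:1105.4983.

\bibitem[Zh]{Zh} L. Zhang, \emph{On the bicanonical map of primitive varieties
with $q(X)=\dim X$: the degree and the Euler number}, arXiv:1210.2060.

\end{thebibliography}
\end{document}
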